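\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{jacod}{Jacod's formula}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}

\title{An elementary construction of counterfactual distributions\\ for marked point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R{\o}ysland (2012) showed that, under positivity conditions, a deterministic action on a system of marked point processes has a counterfactual distribution that can be obtained by re-weighting and satisfies a truncated factorization formula. We give a short proof of this theorem. The distribution is defined by a finite product of inverse probability weights, and its compensators are found by conditioning between the decision times. It is absolutely continuous with respect to the transformed reference measure because the action fixes every history that already complies with it. The proof uses no integrability criterion for exponential martingales, no Girsanov theorem and no uniqueness theorem for martingale problems. The baseline hypothesis needs a correction as printed, and we replace it by a condition that is necessary for the conclusion.

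\medskip\noindent
\emph{AMS subject classifications.} 60G44, 60G55, 62D20.\\
\emph{Key words and phrases.} Causal inference, marked point processes, inverse probability weighting, change of probability measures.
\end{abstract}

\section{Introduction}

A treatment strategy that has never been tested in a trial can sometimes be evaluated from observational records. One keeps the individuals who happened to follow the strategy, and gives larger weights to those who were unlikely to do so. For this to work, the weights must define a probability measure, and this measure must preserve the dynamics of everything except the treatment.

R{\o}ysland \cite{R12} made these requirements precise for event histories in continuous time. His model has a factual distribution $P$, a reference measure $Q$ under which the parts of the system are independent, and an action $\theta$ on the sample space. His main existence result, \cite[Theorem~2]{R12}, provides a counterfactual distribution $P_\theta\ll P$. It also states that $P_\theta\ll\theta Q$, and that the density is obtained by deleting the factors of the intervened parts from $dP/dQ$. This is a continuous-time form of the truncated factorization in \cite{Pearl}. Our purpose is to give a simpler proof of the whole statement.

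The original proof writes $dP_\theta/dP$ and $d\theta Q/dQ$ as stochastic exponentials. It relies on the integrability criterion of L\'epingle and M\'emin \cite{LM}, on Girsanov's theorem and on uniqueness for a martingale problem. To get $P_\theta\ll\theta Q$, it constructs a third exponential and identifies it with the quotient of the first two by Yor's formula.

We replace all of this by two observations. First, the weights change only at finitely many decision times, and the rest of the system has no events at these times. Ordinary conditioning therefore shows both that the weights have mean one and that they preserve the other compensators. Second, $\theta$ fixes the set $D$ of histories that comply with the action, so $Q(\,\cdot\cap D)\le\theta Q$. This gives $P_\theta\ll\theta Q$ without computing any density. Apart from basic facts about compensators and predictable times, we quote only Jacod's likelihood formula \cite{Jacod}. That formula is already the content of the theorem when there is no intervention.

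The weights themselves are not new. They are the usual inverse probability weights of discrete-time causal inference; see \cite{Robins,RHB}. Continuous-time re-weighting by martingale methods was studied in \cite{R11}. Ryalen, Stensrud and R{\o}ysland \cite{RSR} treat general predictable regimes by means of a stochastic exponential built from the first time of noncompliance. Closest to our construction is the work of Ohlendorff, R{\o}ysland, Munch and Gerds \cite{ORMG}, who use the same product of weights at treatment visits. They note that recursive conditioning gives mean one in discrete time, and they prove mean one for a bounded number of visits with propensities bounded below. The last two papers concern identification of potential outcomes, and we know of no other proof of the full statement of \cite[Theorem~2]{R12}. From \cite{R12} we keep two ideas: the backward integration at baseline, and the final application of Jacod's formula to $P_\theta$ and $\theta Q$. No result of that paper is assumed.

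Section~\ref{sec:obs} sets out the factual model, and Section~\ref{sec:act} treats actions. The theorem is stated and proved in Section~\ref{sec:con}, and Section~\ref{sec:dis} contains some remarks on its hypotheses. The Appendix proves a lemma on the compensators of independent point processes.

\section{The observational regime}\label{sec:obs}

\subsection{Modules and marked point processes}

We work in the model of \cite{R12}. There is a finite set $\V$ of modules. Each $V\in\V$ has a baseline variable $V_0$ and a Borel set of marks $J_V$, and these sets partition a Lusin space $J$. The baseline variables occur in a known temporal order, with ties allowed. We write $p(V)$ for the set of modules whose baseline variables occur strictly before $V_0$. The follow-up is a point process $N$ on $(0,T]\times J$ with finitely many points, at most one at any time.

For a random measure $\mu$ and $\W\subset\V$, let $\mu^{\W}$ be the restriction of $\mu$ to the marks in $J_{\W}:=\bigcup_{V\in\W}J_V$. We put
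\[
\Delta\mu_s:=\mu(\{s\}\times J),\qquad h*\mu_t:=\int_{(0,t]\times J}h\,d\mu,\qquad h*\mu:=h*\mu_T,
\]
and let $\mu^c$ be the restriction of $\mu$ to the times where $\Delta\mu=0$.

Under the reference measure $Q$, all the variables $V_0$ and all the processes $N^V$ are mutually independent. The filtration generated by $V_0$ and $N^V$ for $V\in\W$, augmented by the $Q$-null sets, is denoted by $\F^{\W}_t$. We write $\F_t:=\F^{\V}_t$ and $\F:=\F_T$.

A predictable random measure $\kappa$ is an \emph{$R$-compensator} of $N^{\W}$ if
\begin{equation}\label{comp}
E_R[h*N^{\W}]=E_R[h*\kappa]\qquad\text{for every predictable }h\ge0 .
\end{equation}
In particular, a predictable set is a.s.\ null for $N^{\W}$ if and only if it is a.s.\ null for $\kappa$. Let $U$ be the $Q$-compensator of $N$. Lemma~\ref{sep} in the Appendix shows that $U^V$ is $\F^V_t$-predictable and that, $Q$-a.s.,
\begin{equation}\label{one}
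\text{for each $s$, at most one module $V$ has }\Delta N^V_s+\Delta U^V_s>0 .
\end{equation}

\subsection{The factual distribution and its likelihood factors}

The factual distribution is a probability measure $P\ll Q$ under which simultaneous baseline variables are independent given their past. Taking conditional densities, we obtain nonnegative $\F_0^{p(V)\cup\{V\}}$-measurable variables $Z_0^V$ with
\begin{equation}\label{base}
E_Q\bigl[Z_0^V\mid\F_0^{p(V)}\bigr]=1,\qquad \frac{dP|_{\F_0}}{dQ|_{\F_0}}=\prod_{V\in\V}Z_0^V .
\end{equation}
The $P$-compensator of $N$ has the form $\nu=\lambda\cdot U$ with $\lambda\ge0$ predictable. We fix the usual version, for which $\Delta\nu\le1$, with equality wherever $\Delta U=1$; see \cite[Theorem~4.1]{Jacod}.

Given a point process $M$, its compensator $\kappa$ and a predictable function $y\ge0$, define
\begin{equation}\label{L}
L_t(M,\kappa,y):=e^{(1-y)*\kappa^c_t}\prod_{s\le t}\ell_s,\qquad
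\ell_s:=\begin{cases}
y(s,x)&\text{if $(s,x)$ is a point of $M$},\\[2pt]
\dfrac{1-\Delta(y\cdot\kappa)_s}{1-\Delta\kappa_s}&\text{if }\Delta M_s=0,
\end{cases}
\end{equation}
where $e^{-\infty}=0$. We will use the following classical result; see \cite[Theorem~5.1]{Jacod} and \cite[Theorem~III.5.43]{JS}.

\begin{jacod}
Let $R'\ll R\ll Q$ be probability measures on $\F$. Let $\kappa$ be an $R$-compensator and $y\cdot\kappa$ an $R'$-compensator of $N$. Suppose that, $R$-a.s., $\Delta(y\cdot\kappa)\le1$, with equality wherever $\Delta\kappa=1$. Then
\[
\frac{dR'|_{\F_t}}{dR|_{\F_t}}=\frac{dR'|_{\F_0}}{dR|_{\F_0}}\;L_t(N,\kappa,y),\qquad R\text{-a.s.}
\]
\end{jacod}

The likelihood factor of the module $V$ is
\begin{equation}\label{ZV}
Z^V_t:=Z^V_0\,L_t(N^V,U^V,\lambda).
\end{equation}
In \cite{R12} it is introduced as the solution of $dZ^V_t=Z^V_{t-}\,dK^V_t$, where
\[
K^V:=(\lambda-H^V)*(N^V-U^V),\qquad H^V:=\frac{1-\Delta\nu^V}{1-\Delta U^V},
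\]
and $H^V:=1$ where $\Delta U^V=1$. The two definitions agree, since $K^V$ has finite variation, continuous part $(1-\lambda)*(U^V)^c$, and jumps $\ell_s-1$, with $\ell_s$ as in \eqref{L} for $(N^V,U^V,\lambda)$. Formula \eqref{ZV} makes sense even if $\nu$ has infinite mass on a $P$-null set. Equations involving $K^V$ are understood on the interval where $K^V$ is finite, which in \cite{R12} is taken to be all of $[0,T]$.

\section{Actions and compliant histories}\label{sec:act}

\subsection{Actions and counterfactual distributions}

Let $\A\subset\V$ be the intervened modules, and let $\X:=\V\setminus\A$. For a measurable map $\theta:\Omega\to\Omega$, write $\theta^*H:=H\circ\theta$ and $\theta Q:=Q\circ\theta^{-1}$. The map is an \emph{action} if $\theta Q\ll Q$ and:
\begin{itemize}
\item for $V\in\X$, we have $\theta^*V_0=V_0$ and $\theta^*N^V=N^V$;
\item for $A\in\A$, the variable $\theta^*A_0$ is $\F_0^{p(A)\cap\X}$-measurable and $\theta^*N^A$ is $\F^{\X}_t$-predictable.
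\end{itemize}

A probability measure $R$ is a \emph{counterfactual distribution} if two conditions hold for every module $V$. At baseline, every bounded $\F_0^V$-measurable $\eta$ must satisfy
\begin{equation}\label{cf0}
E_R\bigl[\eta\mid\F_0^{p(V)}\bigr]=
\begin{cases}
\theta^*\eta&\text{if }V\in\A,\\
\theta^*E_P\bigl[\eta\mid\F_0^{p(V)}\bigr]&\text{if }V\in\X.
\end{cases}
\end{equation}
During follow-up, let $G=g*N^V$ with $g$ bounded and $\F^V_t$-predictable, and let $\Lambda$ be a $P$-compensator of the process $G$. Then
\begin{equation}\label{cf1}
\text{the $R$-compensator of $G$ is }
\begin{cases}
\theta^*G&\text{if }V\in\A,\\
\theta^*\Lambda&\text{if }V\in\X.
\end{cases}
\end{equation}

\subsection{The set of compliant histories}

The histories that already agree with the action form the event
\[
D:=\{\theta^*N=N\text{ and }\theta^*V_0=V_0\text{ for every }V\in\V\}.
\]

\begin{lemma}\label{D}
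Let $\theta$ be an action.
\begin{enumerate}
\item[(1)] We have $\theta Q(D)=1$, and $U^{\X}$ is a $\theta Q$-compensator of $N^{\X}$.
\item[(2)] If $R\ll Q$ is a probability measure with $R(D)=1$, then $R\ll\theta Q$.
\item[(3)] A probability measure $R\ll P$ with $R(D)=1$ is a counterfactual distribution provided that $\nu^{\X}$ is an $R$-compensator of $N^{\X}$ and
\begin{equation}\label{keep}
E_R\bigl[\eta\mid\F_0^{p(V)}\bigr]=E_P\bigl[\eta\mid\F_0^{p(V)}\bigr],\qquad R\text{-a.s.},
\end{equation}
for every $V\in\X$ and every bounded $\F_0^V$-measurable $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every random variable $H$ is $Q$-a.s.\ a function of $N$ and the baseline variables. Since $\theta Q\ll Q$, the map $\theta^*$ respects $Q$-a.s.\ equality. Hence
\begin{equation}\label{fix}
\theta^*H=H\qquad Q\text{-a.s.\ on }D .
\end{equation}
In the same way, $\theta^*$ fixes every $\F^{\X}_T$-measurable variable. It also preserves $\F_t$-measurability, and therefore predictability.

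(1) The variables $\theta^*V_0$ and $\theta^*N$ are $\F^{\X}_T$-measurable, so a second application of $\theta^*$ does not change them. This says that $\theta Q(D)=1$. Since $\theta^*$ also fixes $N^{\X}$ and $U^{\X}$, every predictable $h\ge0$ satisfies
\[
E_{\theta Q}[h*N^{\X}]=E_Q[(\theta^*h)*N^{\X}]=E_Q[(\theta^*h)*U^{\X}]=E_{\theta Q}[h*U^{\X}].
\]

(2) By \eqref{fix}, $Q(B\cap D)=Q(\theta^{-1}B\cap D)\le\theta Q(B)$ for every $B\in\F$. So $\theta Q(B)=0$ implies $R(B)=R(B\cap D)=0$.

(3) By \eqref{fix}, applying $\theta^*$ to a variable or a right-continuous process changes it only on an $R$-null set. For $V\in\A$, conditions \eqref{cf0} and \eqref{cf1} follow because $\theta^*\eta$ is $\F_0^{p(V)}$-measurable and $\theta^*G$ is predictable. For $V\in\X$, they are the two assumptions on $R$, since $\Lambda=g*\nu^V$ holds $P$-a.s.\ and hence $R$-a.s.
\end{proof}

\section{Construction by inverse probability weighting}\label{sec:con}

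\subsection{The baseline}

Put $X_0:=\prod_{V\in\X}Z_0^V$. Our positivity condition at baseline is
\begin{equation}\label{pos0}
\prod_{A\in\A}Z_0^A>0\qquad\theta Q\text{-a.s.\ on }\{X_0>0\}.
\end{equation}
The hypothesis in \cite{R12} is that, for some finite and $P$-integrable $\Gamma\ge0$,
\begin{equation}\label{orig}
\frac{d\theta Q|_{\F_0}}{dQ|_{\F_0}}\le\Gamma\prod_{A\in\A}Z_0^A .
\end{equation}
If this holds $Q$-a.s., then \eqref{pos0} follows, because the left side is positive $\theta Q$-a.s.

The inequality is printed there with ``$P$-a.s.'', which is not enough. Take a single module with $A_0\in\{0,1\}$ and no events. Let $Q$ be uniform, let $P=\delta_0$, and let $\theta$ set $A_0$ to $1$. Then \eqref{orig} holds $P$-a.s.\ with $\Gamma=0$, but the only counterfactual distribution is $\delta_1$, which is singular with respect to $P$.

Nothing is lost by assuming \eqref{pos0}. The conclusion of \cite[Theorem~2]{R12} implies $X_0\cdot\theta Q\ll P$ on $\F_0$, and $\prod_{A\in\A}Z_0^A>0$ holds $P$-a.s. So \eqref{pos0} holds whenever that conclusion is true, under either reading of \eqref{orig}.

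\begin{theorem}\label{thm0}
If \eqref{pos0} holds, then $P^0_\theta:=X_0\cdot\theta Q|_{\F_0}$ is a probability measure that satisfies \eqref{keep}, and $P^0_\theta\ll P|_{\F_0}$.
\end{theorem}

\begin{proof}
Let $B\in\F_0$ be $P$-null. Then $\prod_{V\in\V}Z_0^V$ vanishes on $B$, $Q$-a.s.\ and hence $\theta Q$-a.s. By \eqref{pos0}, $X_0$ vanishes $\theta Q$-a.s.\ on $B$. Thus $P_\theta^0\ll P|_{\F_0}$.

List the modules as $V^1,\dots,V^d$ in temporal order, and put $\B_i:=\F_0^{\{V^1,\dots,V^i\}}$. Let $V=V^i\in\X$, and let $\eta$ be bounded and $\F_0^V$-measurable. The action fixes $V_0$, and $\theta^{-1}\B_{i-1}\subset\B_{i-1}$. So $V_0$ has the same law under $\theta Q$ as under $Q$, and is independent of $\B_{i-1}$ under both. Integrating out $V_0$, we get
\[
E_{\theta Q}\bigl[\eta Z_0^V\mid\B_{i-1}\bigr]=E_Q\bigl[\eta Z_0^V\mid\F_0^{p(V)}\bigr]=:e_\eta,\qquad\theta Q\text{-a.s.}
\]
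By \eqref{base}, $e_1=1$. The factors of $X_0$ can therefore be integrated out one at a time, starting with the last. This gives $E_{\theta Q}[X_0]=1$ and, for bounded $\B_{i-1}$-measurable $h$,
\[
E_{\theta Q}[X_0h\eta]=E_{\theta Q}\Bigl[h\,e_\eta\prod_{j<i,\;V^j\in\X}Z_0^{V^j}\Bigr]=E_{\theta Q}[X_0h\,e_\eta].
\]
The same computation under $Q$, with all the factors present, gives $E_P[h\eta]=E_P[h\,e_\eta]$. So both sides of \eqref{keep} equal $e_\eta$.
\end{proof}

\subsection{The follow-up period}

Throughout \cite[Section~4.2]{R12}, each $N^A$ with $A\in\A$ is dominated by a bounded predictable counting measure. We need only the following consequence: for some integer $m$,
\begin{equation}\label{fin}
N^{\A}\text{ is $Q$-a.s.\ carried by a predictable set of at most $m$ times.}
\end{equation}
We can now prove \cite[Theorem~2]{R12}.

\begin{theorem}\label{main}
Assume \eqref{pos0} and \eqref{fin}. Suppose there are a bounded predictable function $Y$ and a constant $c>0$ such that, $P$-a.s.\ and for every $A\in\A$:
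\begin{enumerate}
\item[(1)] $\theta^*N^A=Y\cdot\nu^A$;
\item[(2)] $1-\Delta(\theta^*N^A)_s\le c\,(1-\Delta\nu^A_s)$ for every $s\le T$.
\end{enumerate}
Then there is a counterfactual distribution $P_\theta$ with $P_\theta\ll P$ and $P_\theta\ll\theta Q$. The process $X_t:=\prod_{V\in\X}Z^V_t$ is a $\theta Q$-martingale that solves
\begin{equation}\label{sde}
X_t=X_0+\sum_{V\in\X}\int_0^tX_{s-}\,dK^V_s,
\end{equation}
and $dP_\theta/d\theta Q=X_T$.
\end{theorem}

\begin{proof}
\emph{The decision times.} Consider the predictable set $S:=\{s:\Delta U^{\A}_s>0\}$. By \eqref{comp}, the set in \eqref{fin} carries $U^{\A}$. Hence $S$ has at most $m$ points and carries $U^{\A}$. It then also carries $N^{\A}$, $\nu^{\A}$ and, $P$-a.s.\ by (1), $\theta^*N^{\A}$. By \eqref{one}, neither $N^{\X}$ nor $\nu^{\X}$ has mass on $S$.

Let $\tau_1<\dots<\tau_{m+1}$ be the first $m+1$ points of $S\cup\{T+1,T+2,\dots\}$. These are predictable times, and $\tau_{m+1}>T$. Put $\tau_0:=0$, and $\F_t:=\F$ for $t>T$.

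\smallskip
\emph{The weights.} For $1\le k\le m$, let $C_k$ be the event that $N^{\A}$ and $\theta^*N^{\A}$ agree at time $\tau_k$, and put $p_k:=P(C_k\mid\F_{\tau_k-})$. What the action prescribes at $\tau_k$ is $\F_{\tau_k-}$-measurable. By \eqref{comp}, the conditional probability of an event at $\tau_k$ with mark in $B$, given $\F_{\tau_k-}$, is $\nu(\{\tau_k\}\times B)$. If the action prescribes the mark $x$, then (1) gives
\[
p_k=\nu(\{(\tau_k,x)\})=1/Y(\tau_k,x).
\]
If it prescribes no event, then $p_k=1-\Delta\nu^{\A}_{\tau_k}$. By \eqref{one}, at most one module contributes to $\Delta\nu^{\A}_{\tau_k}$, so (2) gives $p_k\ge\min(1,1/c)$. In both cases $p_k>0$, $P$-a.s. Using Theorem~\ref{thm0}, we may define
\[
W_0:=\frac{dP^0_\theta}{dP|_{\F_0}},\qquad W_k:=W_{k-1}\frac{I(C_k)}{p_k},\qquad P_\theta:=W_m\cdot P .
\]
The variable $W_k$ is $\F_{\tau_k}$-measurable, and $E_P[W_k\mid\F_{\tau_k-}]=W_{k-1}$. Conditioning successively on $\F_{\tau_m-},\dots,\F_{\tau_{k+1}-}$, we obtain
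\begin{equation}\label{tower}
E_{P_\theta}[H]=E_P[W_kH]\qquad\text{for every $\F_{\tau_{k+1}-}$-measurable }H\ge0,\quad 0\le k\le m .
\end{equation}
The case $k=0$ shows that $P_\theta$ is a probability measure extending $P^0_\theta$. In particular, it satisfies \eqref{keep}.

The baseline variables comply with the action $P_\theta$-a.s., because $P_\theta^0\ll\theta Q$ and $\theta Q(D)=1$. So does $N^{\A}$, because every $C_k$ occurs $P_\theta$-a.s.\ and $S$ carries both $N^{\A}$ and $\theta^*N^{\A}$. Thus $P_\theta(D)=1$, and Lemma~\ref{D}(2) gives $P_\theta\ll\theta Q$.

\smallskip
\emph{The compensators.} Let $h\ge0$ be predictable, and let $h_k$ equal $h$ on the open interval $(\tau_k,\tau_{k+1})$ and $0$ elsewhere. Let $\mu$ be either $N^{\X}$ or $\nu^{\X}$. Then $\mu$ has no mass at the times $\tau_k$, and $h_k*\mu$ is $\F_{\tau_{k+1}-}$-measurable. So \eqref{tower} gives
\[
E_{P_\theta}[h*\mu]=\sum_{k=0}^mE_{P_\theta}[h_k*\mu]=\sum_{k=0}^mE_P\bigl[(W_kh_k)*\mu\bigr].
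\]
Each $W_kh_k$ is predictable, so the right side is the same for both choices of $\mu$. Hence $\nu^{\X}$ is a $P_\theta$-compensator of $N^{\X}$. By Lemma~\ref{D}(3), $P_\theta$ is a counterfactual distribution.

\smallskip
\emph{The density.} Under both $\theta Q$ and $P_\theta$, the process $N^{\A}$ coincides with the predictable process $\theta^*N^{\A}$, which is therefore its compensator. By Lemma~\ref{D}(1) and the previous step, the compensators of $N$ under these two measures are
\[
\kappa:=U^{\X}+\theta^*N^{\A}\qquad\text{and}\qquad y\cdot\kappa=\nu^{\X}+\theta^*N^{\A},
\]
where $y:=\lambda$ on $J_{\X}$ and $y:=1$ on $J_{\A}$.

Property \eqref{one} holds $\theta Q$-a.s., so at each time $s$ at most one module contributes to $\Delta N_s+\Delta\kappa_s$. If this module lies in $\A$, then $\Delta\kappa_s=\Delta(y\cdot\kappa)_s=1$ and $\ell_s=1$ in \eqref{L}. If it is some $V\in\X$, then $\Delta\kappa_s=\Delta U_s$ and $\Delta(y\cdot\kappa)_s=\Delta\nu_s$, and $\ell_s$ is the factor of $Z^V$ at time $s$. All the other modules in $\X$ have the factor $1$ at that time. Finally, $\kappa^c=\sum_{V\in\X}(U^V)^c$. Jacod's formula therefore applies, and it gives
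\[
\frac{dP_\theta|_{\F_t}}{d\theta Q|_{\F_t}}=X_0\,L_t(N,\kappa,y)=X_0\prod_{V\in\X}L_t(N^V,U^V,\lambda)=X_t .
\]
So $X$ is a $\theta Q$-martingale, and $dP_\theta/d\theta Q=X_T$. By \eqref{one}, the processes $Z^V$ have no common jumps. Equation \eqref{sde} is then the product rule for functions of finite variation.
\end{proof}

\section{Discussion}\label{sec:dis}

The bounds on $Y$ and $c$ were used only to make the probabilities $p_k$ positive. Theorem~\ref{main} thus remains true if $Y$ is merely finite and (2) is weakened to the requirement that $\Delta\nu^A_s<1$ whenever the action prescribes no event for $A$ at time $s$.

The original bounds give more, namely control of the weights. Since $W_0$ is the left side of \eqref{orig} divided by $\prod_{A\in\A}Z_0^A$, they imply
\[
\frac{dP_\theta}{dP}\le\Gamma\,\max(1,c,\sup Y)^m,\qquad P\text{-a.s.}
\]

The argument does depend on \eqref{fin}, which makes the recursion in \eqref{tower} finite. When the number of decisions is unbounded, or when treatment can start at totally inaccessible times, the mean of the weights becomes a separate issue. We refer to \cite{RSR,ORMG} for those settings.

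\appendix
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\section*{Appendix}

\subsection*{Compensators of independent modules}

The following lemma plays the role of \cite[Lemma~A.2]{R12}.

\begin{lemma}\label{sep}
Each $U^V$ can be chosen $\F^V_t$-predictable, and \eqref{one} holds $Q$-a.s.
\end{lemma}

\begin{proof}
Take the $Q$-compensator of $N^V$ in its own filtration $\F^V_t$. Adding independent information does not change a compensator. So it is also the compensator in $\mathcal G_t:=\F^V_t\vee\F_T^{\V\setminus\{V\}}$, and hence in the intermediate filtration $\F_t$. It is therefore a version of $U^V$.

Let $V'\ne V$. The set $\{\Delta N^{V'}>0\}$ is $\mathcal G_t$-predictable. It is null for $N^V$, since $N$ has at most one point at any time, and so it is null for $U^V$. It follows that the $\F_t$-predictable set $\{\Delta U^V>0\}$ is null for $N^{V'}$, and so it is null for $U^{V'}$. Exchanging $V$ and $V'$ completes the proof.
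\end{proof}

\end{document}
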